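\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{cite}
\usepackage{bm}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\expv}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\begin{center}
{\Large\bf Local trade-off and improvability\\
of complete quantum measurements}
\vskip .6 cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The local trade-off between information and disturbance, known for a single outcome, is extended to complete quantum measurements with $n$ outcomes in dimension $d$. The changes in the mean estimation and operation fidelities turn out to be positively correlated for some measurements precisely when $d\ge4$ and $n\ge3$. Moreover, a perfect negative correlation does not imply optimality. Nevertheless, every measurement can be continuously improved to an optimal one without adding outcomes. This paper gives a scheme that holds the information fixed while all concave spectral measures, including the operation fidelity and physical reversibility, rise exponentially fast to their maxima. The maxima are found for all $n$ and $d$. For $n<d$, they tighten the bounds of Banaszek and of Cheong and Lee.
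\end{abstract}

\section{Introduction}
A quantum measurement cannot extract information about an unknown state without disturbing it. Many inequalities express this fact~\cite{FucPer96,Banasz01,Barnum02,BuHaHo08,CheLee12,Terash17,HasWol19,LeKiNh21,Terash25,OhScUo26}. For a completely unknown pure state, Banaszek~\cite{Banasz01} bounded the operation fidelity $F$ in terms of the estimation fidelity $G$. Cheong and Lee~\cite{CheLee12} did the same for the physical reversibility $R$, and Lee, Kim, and Nha~\cite{LeKiNh21} related all three quantities. These results locate the optimal measurements, but do not describe the neighborhood of a non-optimal one.

Terashima~\cite{Terash22} initiated the study of this neighborhood. For a single outcome, he showed that the steepest-ascent directions of the information and of the fidelity or reversibility never form an acute angle. He also gave a scheme that improves the outcome when the two directions are not antiparallel, and iterated it numerically in an example.

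However, a device cannot change one outcome alone, because its measurement operators obey a completeness relation. A gain in one outcome may be lost in the others. Reference~\cite{Terash22} left the averages over outcomes untreated, citing this dependence and the indefinite number of outcomes. To our knowledge, the problem has remained open. If outcomes may be added, a measurement is trivially improved by occasionally using an optimal device instead. The question is therefore what can be done with the outcomes that the measurement already has.

This paper answers the question for every dimension and number of outcomes. We calculate the correlation under the completeness relation, recovering the single-outcome formulas as a special case. We determine when the trade-off can be reversed and which measurements have a perfect correlation. Some of the latter are not optimal, so that a scheme based on steepest directions stops there. Our main result is a different scheme, which takes \emph{every} measurement to an optimal one with the same number of outcomes. It works for a large class of measures simultaneously and has a proven convergence rate. In particular, every locally optimal measurement is globally optimal.

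The closest mathematical precedents are in frame theory. There, certain potentials have no spurious local minima~\cite{BenFic03,MNSV21,CaNeSh25}, and continuous flows are used to make frames tight~\cite{KLLR18}. Our scheme borrows the idea of normalizing by the frame operator, as in the square-root measurement~\cite{ElFor02}, and its analysis uses Kato's transport of eigenvectors~\cite{Kato50}. The convexity and openness theorems for moment maps~\cite{Kirwan84,Knop02} offer another route to the qualitative absence of local optima. They do not supply a scheme or a rate, and we do not use them.

Section~\ref{sec:preliminary} fixes the notation. Sections~\ref{sec:steepest} and \ref{sec:angle} give the steepest directions and the angles between them. Section~\ref{sec:correlation} compares perfect correlation with optimality. Section~\ref{sec:improvement} presents the improvement scheme, and Sect.~\ref{sec:summary} concludes. The longer proofs are in the appendices.

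\section{\label{sec:preliminary}Preliminaries}
Consider a measurement with $n\ge2$ outcomes on a system of dimension $d\ge2$, and put
\begin{equation}
 k=\min(n,d).
\end{equation}
Its measurement operators $M_m$ define a positive operator-valued measure $\bm{E}=(E_1,\ldots,E_n)$ by
\begin{equation}
 E_m=M_m^\dagger M_m,\qquad \sum_m E_m=I.
\label{eq:completeness}
\end{equation}
Some $E_m$ may vanish. Let $\lambda_{m1}\ge\cdots\ge\lambda_{md}$ be the singular values of $M_m$, and let $\tau_m$ be their sum. The eigenvalues $\mu_{mi}=\lambda_{mi}^2$ of $E_m$ form a vector $\bm{\mu}_m$.

For a uniformly distributed pure state, the estimation fidelity, operation fidelity, and physical reversibility, averaged over outcomes, are~\cite{Banasz01,CheLee12,LeKiNh21}
\begin{equation}
 G=\frac{d+g}{d(d+1)},\qquad F=\frac{d+f}{d(d+1)},\qquad R=\sum_m\mu_{md},
\label{eq:GFR}
\end{equation}
where
\begin{equation}
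 g=\sum_m\mu_{m1},\qquad f=\sum_m\tau_m^2.
\end{equation}
Larger $F$ and $R$ mean less disturbance. As in Ref.~\cite{Terash22}, $F$ refers to the best unitary part of $M_m$. It is also the largest fidelity of any instrument compatible with $\bm{E}$~\cite{Barnum02,OhScUo26}. We therefore identify a measurement with $\bm{E}$ and take $M_m=\sqrt{E_m}$. Equation~(\ref{eq:completeness}) gives $1\le g\le k$, with $g=1$ only if every $E_m$ is proportional to $I$.

The improvement scheme applies to more general measures. We call
\begin{equation}
 X(\bm{E})=\sum_m \xi(\bm{\mu}_m)
\end{equation}
\emph{admissible} if $\xi$ is a continuous concave function on the cone $\{\bm{x}:x_1\ge x_i\ge0\}$ that is homogeneous of degree one and symmetric in $x_2,\ldots,x_d$. The choices $\xi=\pm x_1$, $\sum_{i,j}\sqrt{x_ix_j}$, and $\min_i x_i$ give $\pm g$, $f$, and $R$. Constants are admissible because $\sum_{m,i}\mu_{mi}=d$. Hence $G$, $-G$, $F$, and $R$ are all admissible. So is the mean entropy $\sum_m(\Tr E_m/d)\,S(E_m/\Tr E_m)$, which is the entanglement left when half of a maximally entangled state is measured.

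A measurement is called \emph{simple} if the largest eigenvalue of every $E_m$ is nondegenerate. The corresponding unit eigenvector $\ket{\phi_m}$ is the best estimate of the state. We write
\begin{equation}
 P_m=\ket{\phi_m}\bra{\phi_m},\qquad A=\sum_m\mu_{m1}P_m,
\label{eq:defA}
\end{equation}
so that $0\le A\le I$ and $\Tr A=g$. A simple measurement is called \emph{spanning} if $A$ has the largest possible rank $k$. Spanning measurements are dense among all $n$-outcome measurements (Appendix~\ref{sec:arbitrary}).

Finally, a \emph{frame measurement} of rank $j$ and strength $\kappa$ is defined by
\begin{equation}
 E_m=p_m\left[I+\kappa\left(jP_m-\Pi\right)\right],\qquad
 \sum_m p_mP_m=\frac{\Pi}{j}.
\label{eq:frame}
\end{equation}
Here $2\le j\le k$, $0\le\kappa\le1$, and $p_m\ge0$. The projectors $P_m$ and $\Pi$ have ranks $1$ and $j$, respectively. Thus the estimates form a tight frame of a $j$-dimensional subspace. Such measurements exist for every $j\le k$: take $j$ orthogonal $P_m$ with $p_m=1/j$, and split outcomes into proportional parts until there are $n$ of them. For $j=k$, the eigenvalues are $\bm{\mu}_m=p_m\bm{s}_\kappa$ with
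\begin{equation}
 \bm{s}_\kappa=\bigl(\,1+(k-1)\kappa,\ \underbrace{1,\ldots,1}_{d-k},\
 \underbrace{1-\kappa,\ldots,1-\kappa}_{k-1}\,\bigr).
\end{equation}
An admissible measure then takes the value
\begin{equation}
 X_\kappa=\xi(\bm{s}_\kappa).
\end{equation}

\section{\label{sec:steepest}Steepest Directions}
Since the singular values of different outcomes are not independent, we modify the operators themselves, $M_m\to M_m+\epsilon_m$. Tuples of operators are given the inner product
\begin{equation}
 \bm{Z}\cdot\bm{Z}'=\mathrm{Re}\sum_m\Tr Z_m^\dagger Z'_m .
\end{equation}
Completeness is preserved to first order if $\sum_m(M_m\epsilon_m+\epsilon_m^\dagger M_m)=0$. The tuples normal to all such $\bm{\epsilon}$ are $(M_m\Lambda)$ with $\Lambda$ Hermitian, as usual for a Stiefel manifold~\cite{EdArSm98}. Whenever $\Lambda_Z=\sum_mM_mZ_m$ is Hermitian, the tangential part of $\bm{Z}$ is $\bm{Z}_\parallel=(Z_m-M_m\Lambda_Z)$. Two such tuples satisfy
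\begin{equation}
 \bm{Z}_\parallel\cdot\bm{Z}'_\parallel=\bm{Z}\cdot\bm{Z}'-\Tr\Lambda_Z\Lambda_{Z'}.
\label{eq:project}
\end{equation}

Let the measurement be simple. Perturbation theory for eigenvalues and for the trace norm~\cite{Watson92} gives the one-sided first-order changes
\begin{gather}
 \Delta g=2\,\bm{\epsilon}\cdot(M_mP_m),\qquad
 \Delta f=2\max_{W}\,\bm{\epsilon}\cdot(\tau_mW_m),\notag\\
 \Delta R=2\min_{Q}\,\bm{\epsilon}\cdot(M_mQ_m).
\end{gather}
Here $W_m$ runs over the unitaries that act as the identity on the range of $M_m$, and $Q_m$ over the density operators on the lowest eigenspace of $M_m$. Taking tangential parts, we obtain the unnormalized steepest-ascent directions of $G$, $F$, and $R$:
\begin{equation}
 \bm{g}=\bigl(M_m(P_m-A)\bigr),\quad
 \bm{f}=\bigl(\tau_mW_m-M_mB\bigr),\quad
 \bm{r}=\bigl(M_m(Q_m-D)\bigr),
\label{eq:directions}
\end{equation}
where
\begin{equation}
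 B=\sum_m\tau_mM_m,\qquad D=\sum_m\mu_{md}Q_m.
\end{equation}
Neither $\|\bm{f}\|$ nor $\bm{g}\cdot\bm{f}$ depends on $W_m$, so we set $W_m=I$. By the minimax theorem, the $Q_m$ are to be chosen so that $\|\bm{r}\|$ is smallest.

\section{\label{sec:angle}Angles}
Let $C_{GF}$ and $C_{GR}$ be the cosines of the angles that $\bm{g}$ makes with $\bm{f}$ and $\bm{r}$. A cosine is set to $0$ if either vector vanishes. From Eq.~(\ref{eq:project}) and $P_mQ_m=0$,
\begin{align}
 C_{GF}&=\frac{\sum_m\tau_m\lambda_{m1}-\Tr AB}
  {\sqrt{\left(g-\Tr A^2\right)\left(df-\Tr B^2\right)}},
\label{eq:CGF}\\
 C_{GR}&=-\frac{\Tr AD}
  {\sqrt{\left(g-\Tr A^2\right)\left(\sum_m\mu_{md}\Tr Q_m^2-\Tr D^2\right)}}.
\label{eq:CGR}
\end{align}
These expressions are unchanged when an outcome is split into proportional parts. An indefinite number of outcomes thus causes no ambiguity.

They contain the single-outcome formulas. Given $\lambda_1>\lambda_2\ge\cdots\ge\lambda_d\ge0$ with $\sum_i\lambda_i^2=1$, consider the $d$ diagonal operators obtained by cyclically shifting these values. Let $\tau=\sum_i\lambda_i$, and let $n_d$ be the multiplicity of $\lambda_d$. Then $A=\lambda_1^2I$ and $B=\tau^2I$. Maximally mixed $Q_m$ give $D=\lambda_d^2I$. They also give the shortest $\bm{r}$, because this $\bm{r}$ has the same inner product with every candidate. Therefore,
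\begin{equation}
 C_{GF}=-\frac{\tau\lambda_1-1}{\sqrt{(1-\lambda_1^2)(d-\tau^2)}},\qquad
 C_{GR}=-\frac{\sqrt{n_d}\,\lambda_1\lambda_d}{\sqrt{(1-\lambda_1^2)(1-n_d\lambda_d^2)}},
\end{equation}
which are $C^{(++)}_{GF}$ and $C^{(++)}_{GR}$ of Ref.~\cite{Terash22}.

For general measurements, $C_{GR}\le0$ remains true because $A$ and $D$ are positive. The sign of $C_{GF}$ behaves differently.
\begin{quote}\it
The inequality $C_{GF}\le0$ holds for all simple $n$-outcome measurements in dimension $d$ if and only if $d\le3$ or $n=2$.
\end{quote}
The inequality is proven in Appendix~\ref{sec:sign}. To see that it fails in all other cases, take $0<\theta'<\theta<\pi/4$ and
\begin{align}
 M_1&=\diag(\sin\theta,\ \sin\theta',\ 0,\ldots,0),\notag\\
 M_2&=\diag(\cos\theta,\ 0,\ \sin\theta,\ldots,\sin\theta),\label{eq:example}\\
 M_3&=\diag(0,\ \cos\theta',\ \cos\theta,\ldots,\cos\theta).\notag
\end{align}
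Here $A=\diag(1,\cos^2\theta',0,\ldots,0)$, and the numerator of Eq.~(\ref{eq:CGF}) is
\begin{align}
 \bm{g}\cdot\bm{f}
 &=\sin\theta'\cos\theta'\left(\tau_3\sin\theta'-\tau_1\cos\theta'\right)\notag\\
 &=\sin\theta'\cos\theta'\left[(d-2)\cos\theta\sin\theta'-\sin\theta\cos\theta'\right].
\label{eq:positive}
\end{align}
It is positive when $d\ge4$ and $\theta'$ is close to $\theta$. Splitting outcomes covers $n>3$. For this measurement, the modification that gains information fastest also reduces the disturbance. By continuity, the same happens on an open set of measurements. The effect is not small, since $C_{GF}$ can approach $\sqrt2-1$ in this family as $d\to\infty$ (Appendix~\ref{sec:sign}).

\section{\label{sec:correlation}Correlation}
If a simple measurement has invertible $M_m$, then $\Delta g=2\bm{\epsilon}\cdot\bm{g}$ and $\Delta f=2\bm{\epsilon}\cdot\bm{f}$. Under isotropic modifications in the tangent space, $C_{GF}$ is therefore the Pearson correlation coefficient of $\Delta G$ and $\Delta F$. The modification along $\bm{g}/\|\bm{g}\|+\bm{f}/\|\bm{f}\|$ raises both at rates proportional to $1+C_{GF}$. This is the direct analog of the scheme and the improvability of Ref.~\cite{Terash22}.

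This scheme makes no progress when the negative correlation is perfect. Appendix~\ref{sec:perfect} determines when that happens.
\begin{quote}\it
A simple measurement has $C_{GF}=-1$ if and only if it is a frame measurement of some rank $j$, $2\le j\le k$, with $0<\kappa<1$. It then also has $C_{GR}=-1$.
\end{quote}

To decide which of these measurements are optimal, we need the exact trade-off for $n$ outcomes. It is derived in Appendix~\ref{sec:bound}.
\begin{quote}\it
Every $n$-outcome measurement satisfies
\begin{equation}
 X(\bm{E})\le X_\kappa,\qquad \kappa=\frac{g-1}{k-1},
\label{eq:bound}
\end{equation}
for every admissible $X$. In particular,
\begin{align}
 \sqrt{f}&\le\sqrt{g}+\sqrt{(k-1)(k-g)}+d-k,\label{eq:boundF}\\
 R&\le\frac{k-g}{k-1}.\label{eq:boundR}
\end{align}
Frame measurements of rank $k$ saturate all these bounds. For $g>1$, no other measurement saturates Eq.~(\ref{eq:boundF}).
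\end{quote}
For $n\ge d$, Eqs.~(\ref{eq:boundF}) and (\ref{eq:boundR}) are the bounds of Refs.~\cite{Banasz01} and \cite{CheLee12}. For $n<d$, they are strictly tighter whenever $g>1$.

Consequently, a perfect correlation does not certify optimality when $k\ge3$. A frame measurement with $j<k$ and $\kappa>0$ has an operator $A$ of rank $j$, so it lies strictly below the bound in Eq.~(\ref{eq:boundF}). An example is a weak trine measurement on a two-dimensional subspace of a qutrit. No modification of it increases both $G$ and $F$ to first order.

\section{\label{sec:improvement}Improvability}
We now give a scheme that does not stop before reaching an optimal measurement. Choose a target strength $0<\kappa\le1$. For a spanning measurement, let $A^+$ be the inverse of $A$ on its support, and let $\Pi=AA^+$. The measurement is modified according to
\begin{equation}
 \frac{dE_m}{dt}=-E_m+q_m\left(I-\kappa\Pi\right)
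  +\frac{\kappa\mu_{m1}}{2}\left(A^+P_m+P_mA^+\right),
\label{eq:flow}
\end{equation}
where
\begin{equation}
 q_m=\frac{\mu_{m1}}{k}\bra{\phi_m}A^+\ket{\phi_m}.
\end{equation}
All quantities on the right are evaluated at $\bm{E}(t)$. Since $\sum_mq_m=\Tr(A^+A)/k=1$, the right-hand sides add up to $I-\sum_mE_m$. Completeness is thus preserved. The size of a modification is measured with the trace norm,
\begin{equation}
 \dist(\bm{E},\bm{E}')=\sum_m\left\|E_m-E'_m\right\|_1 .
\end{equation}

Our main result, proven in Appendix~\ref{sec:path}, is the following.
\begin{quote}\it
For every $n$-outcome measurement $\bm{E}$ and every $0<\kappa\le1$, there is a continuous path $\bm{E}(t)$, $t\ge0$, of $n$-outcome measurements with $\bm{E}(0)=\bm{E}$ and the following properties.

{\rm(i)} For every admissible $X$ and all $t\ge t'\ge0$,
\begin{equation}
 X(\bm{E}(t))-X_\kappa\ge e^{-(t-t')}\left[X(\bm{E}(t'))-X_\kappa\right].
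\label{eq:law}
\end{equation}

{\rm(ii)} For all $t'\ge0$ and $t>0$,
\begin{equation}
 \dist\bigl(\bm{E}(t'+t),\bm{E}(t')\bigr)\le
 2td+k\sqrt{2t\left[2+\ln(1+1/t)\right]}.
\label{eq:modulus}
\end{equation}

{\rm(iii)} There is a frame measurement $\bm{E}^\infty$ of rank $k$ and strength $\kappa$ such that
\begin{equation}
 \dist\bigl(\bm{E}(t),\bm{E}^\infty\bigr)\le c\,e^{-\kappa t/2},
\label{eq:convergence}
\end{equation}
where $c$ depends only on $d$ and $\kappa$.

If $\bm{E}$ is spanning, the path is the solution of Eq.~(\ref{eq:flow}). Otherwise, it is a limit of such solutions.
\end{quote}

Applying Eq.~(\ref{eq:law}) to $g$ and $-g$ shows that $g$ relaxes exponentially to $1+(k-1)\kappa$. For $g>1$, the choice $\kappa=(g-1)/(k-1)$ therefore keeps the information constant. By Eq.~(\ref{eq:bound}), every admissible measure is then nondecreasing along the path, and
\begin{equation}
 0\le X_\kappa-X(\bm{E}(t))\le e^{-t}\left[X_\kappa-X(\bm{E})\right].
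\label{eq:gap}
\end{equation}
One path thus optimizes $F$, $R$, and all other admissible measures together. Its rate is independent of $d$, $n$, and the initial measurement.

A slightly larger $\kappa$ raises the information as well. If $g<k$ and Eq.~(\ref{eq:boundF}) is strict, $\kappa$ can be chosen with $G_\kappa>G$ and $F_\kappa>F$. Both quantities then exceed their initial values at every $t>0$. If Eq.~(\ref{eq:boundR}) is strict, then $1<g<k$ and Eq.~(\ref{eq:boundF}) is strict too. In that case, $G$, $F$, and $R$ can all be strictly increased at once.

More generally, let $\bm{E}'$ be any other $n$-outcome measurement, and choose $\kappa$ from its value of $g$. Equations~(\ref{eq:bound}) and (\ref{eq:law}) give
\begin{equation}
 X(\bm{E}(t))\ge e^{-t}X(\bm{E})+\left(1-e^{-t}\right)X(\bm{E}')
\label{eq:mix}
\end{equation}
for every admissible $X$. If $\bm{E}'$ has $g=1$, the straight path $e^{-t}\bm{E}+(1-e^{-t})\bm{E}'$ satisfies the same inequality by concavity, since every $E'_m$ is proportional to $I$. Hence, \emph{if some $n$-outcome measurement is better than $\bm{E}$ with respect to a set of admissible measures, then there is such a measurement in every neighborhood of $\bm{E}$.} Here, better means no smaller in each measure and larger in at least one.

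The square root in Eq.~(\ref{eq:modulus}) is necessary. Consider a simple frame measurement of rank $j<k$ with $C_{GF}=-1$. There, $f+\alpha g$ is smooth and stationary for some $\alpha>0$. A modification of size $\epsilon$ at constant $g$ therefore changes $f$ by $O(\epsilon^2)$. Any path that keeps $g$ constant and obeys Eq.~(\ref{eq:gap}) must then move a distance of order at least $\sqrt{t}$ for small $t$. For $k\ge3$, the dependence on small $t$ in Eq.~(\ref{eq:modulus}) is thus optimal up to the logarithm.

The same example shows that the law of improvability decrease in Ref.~\cite{Terash22} does not extend to $1+C_{GF}$. Initially, $1+C_{GF}=0$. Arbitrarily close measurements have larger $G$ and $F$ and are still non-optimal. By density, they can be taken to be spanning. They are then not frame measurements, so that $1+C_{GF}>0$. For complete measurements, the quantity that decreases is the deficit in Eq.~(\ref{eq:gap}).

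\section{\label{sec:summary}Summary and Discussion}
We formulated the local trade-off for complete measurements. Its angles are given by Eqs.~(\ref{eq:CGF}) and (\ref{eq:CGR}), which include the single-outcome angles. The trade-off between $G$ and $R$ persists after averaging, whereas that between $G$ and $F$ can be reversed exactly when $d\ge4$ and $n\ge3$. A perfect negative correlation characterizes frame measurements, of which only those of rank $\min(n,d)$ are optimal.

Despite these differences, no measurement is trapped away from the optimum. Equation~(\ref{eq:flow}) and its limits lead every measurement to an optimal one while preserving completeness and the number of outcomes. All admissible measures approach their optimal values at a common exponential rate.

Some questions remain. We have not determined the supremum of $C_{GF}$, nor whether the logarithm in Eq.~(\ref{eq:modulus}) can be removed. For a non-spanning initial measurement, the path is obtained by compactness and need not be unique. The Shannon information is convex in the $E_m$, so our scheme does not guarantee that it increases.

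\appendix
\section*{Appendix}

\section{\label{sec:sign}Sign of Angle}
This appendix proves $C_{GF}\le0$ for $d\le3$ and for $n=2$, and evaluates the example in Eq.~(\ref{eq:example}).

Let $u_{mi}=\lambda_{mi}(\tau_m-2\lambda_{mi})$, and let $A^{(m)}_{i}$ be the diagonal elements of $A$ in an eigenbasis of $M_m$. By completeness,
\begin{equation}
 \sum_{m,i}A^{(m)}_{i}u_{mi}=\Tr AB-2g,\qquad
 \sum_mu_{m1}=\sum_m\tau_m\lambda_{m1}-2g.
\end{equation}
Subtracting these gives
\begin{equation}
 -\bm{g}\cdot\bm{f}=\sum_m\Bigl[\,\sum_{i\ge2}A^{(m)}_{i}u_{mi}
   -\bigl(1-A^{(m)}_{1}\bigr)u_{m1}\Bigr].
\label{eq:termwise}
\end{equation}
For $i\ge2$, we have $u_{mi}\ge0$ because $\tau_m\ge2\lambda_{mi}$. If $d\le3$, then $\tau_m\le2\lambda_{m1}+\lambda_{mi}$, so that also
\begin{equation}
 u_{mi}-u_{m1}=(\lambda_{m1}-\lambda_{mi})(2\lambda_{m1}+2\lambda_{mi}-\tau_m)\ge0 .
\end{equation}
Thus $u_{mi}\ge\max(u_{m1},0)$. Moreover, $\sum_{i\ge2}A^{(m)}_i=g-A^{(m)}_1\ge1-A^{(m)}_1\ge0$. Every bracket in Eq.~(\ref{eq:termwise}) is therefore nonnegative.

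If $n=2$, the two operators commute. Write $M_1=\diag(\cos\theta_i)$ and $M_2=\diag(\sin\theta_i)$ with $0\le\theta_1\le\cdots\le\theta_d\le\pi/2$. Then $A=\diag(\cos^2\theta_1,0,\ldots,0,\sin^2\theta_d)$, and substitution gives
\begin{equation}
 -\bm{g}\cdot\bm{f}=\frac{\sin2\theta_1}{2}\sum_i\sin(\theta_i-\theta_1)
  +\frac{\sin2\theta_d}{2}\sum_i\sin(\theta_d-\theta_i)\ge0 .
\end{equation}

For Eq.~(\ref{eq:example}), let $\theta'\to\theta$. Then $\|\bm{g}\|\to\sin\theta\cos\theta$, and Eq.~(\ref{eq:positive}) tends to $(d-3)\sin^2\theta\cos^2\theta$. Let $\bm{w}_i$ be the unit vector formed by the $i$th diagonal elements of $M_1$, $M_2$, and $M_3$. With $\bm{\tau}=\sum_i\bm{w}_i=d\,\bm{w}_3+O(1)$,
\begin{equation}
 \|\bm{f}\|^2=\sum_i\left[\|\bm{\tau}\|^2-(\bm{\tau}\cdot\bm{w}_i)^2\right]
  =d^2\left(1+\sin^2\theta\right)+O(d),
\end{equation}
because $\bm{w}_1\cdot\bm{w}_3=\sin\theta\cos\theta$, $\bm{w}_2\cdot\bm{w}_3=\cos^2\theta$, and each term with $i\ge3$ is $O(1)$. Hence $C_{GF}\to\sin\theta\cos\theta/\sqrt{1+\sin^2\theta}$ as $d\to\infty$. This equals $\sqrt2-1$ at $\sin^2\theta=\sqrt2-1$.

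\section{\label{sec:perfect}Condition for Perfect Correlation}
This appendix identifies the simple measurements with $C_{GF}=-1$.

Suppose that $\bm{f}+\alpha\bm{g}=\bm{0}$ with $\alpha>0$. With $\Lambda=B+\alpha A$, Eq.~(\ref{eq:directions}) gives $M_m(\Lambda-\alpha P_m)=\tau_mI$. Thus $M_m$ is invertible, and
\begin{equation}
 \Lambda=\tau_mM_m^{-1}+\alpha P_m\qquad\text{for all $m$}.
\label{eq:stationary}
\end{equation}
It follows that $\Lambda>0$ and $\Lambda\ket{\phi_m}=\ell_m\ket{\phi_m}$ with $\ell_m>\alpha$. Solving for $M_m$,
\begin{equation}
 M_m=\tau_m\left[\Lambda^{-1}+\frac{\alpha}{\ell_m(\ell_m-\alpha)}P_m\right].
\end{equation}
The trace of this equation shows that the coefficient of $P_m$ in the bracket is $1-\Tr\Lambda^{-1}$. The coefficient is strictly decreasing in $\ell_m$, so all $\ell_m$ have a common value $\ell$.

Let $\Pi$ project onto the span of the $\ket{\phi_m}$, and let $j$ be its rank. Then $\Lambda\Pi=\ell\,\Pi$, and
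\begin{equation}
 E_m=p_m\left(f\Lambda^{-2}+bP_m\right),\qquad p_m=\tau_m^2/f,
\end{equation}
with a constant $b>0$. On the kernel of $\Pi$, completeness makes $f\Lambda^{-2}$ the identity. On its range, completeness gives $b\sum_mp_mP_m=\kappa\Pi$, where $\kappa=1-f/\ell^2<1$. Taking the trace, $b=j\kappa$, so that $\kappa>0$. This is Eq.~(\ref{eq:frame}). The case $j=1$ gives $E_m=p_mI$, which is not simple.

Conversely, take a simple frame measurement with $0<\kappa<1$. It has $g=1+(j-1)\kappa$, $\tau_m=\sqrt{p_mf}$, and $A=g\Pi/j$. Equation~(\ref{eq:stationary}) holds with
\begin{equation}
 \Lambda=\sqrt f\left(I-\Pi+\frac{\Pi}{\sqrt{1-\kappa}}\right),\qquad
 \alpha=\sqrt f\left(\frac{1}{\sqrt{1-\kappa}}-\frac{1}{\sqrt g}\right)>0 .
\end{equation}
The tuple $(\tau_mI+\alpha M_mP_m)=(M_m\Lambda)$ is normal, so its tangential part $\bm{f}+\alpha\bm{g}$ vanishes. Since $\|\bm{g}\|^2=g-g^2/j>0$, we obtain $C_{GF}=-1$.

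The lowest eigenspace of $E_m$ is the range of $\Pi-P_m$. Every choice of $Q_m$ thus gives the same value $\bm{g}\cdot\bm{r}=-g(1-\kappa)/j$. The choice $Q_m=(\Pi-P_m)/(j-1)$ gives $\bm{r}=-\bm{g}/(j-1)$, which is therefore the shortest. Hence $C_{GR}=-1$.

\section{\label{sec:bound}Derivation of Bound}
This appendix proves Eq.~(\ref{eq:bound}) and its equality condition. We use three standard facts~\cite{Bhatia97}.
\begin{itemize}
\item[(a)] A vector majorized by $\bm{x}$ is a convex combination of permutations of $\bm{x}$.
\item[(b)] The trace of a Hermitian operator over an $l$-dimensional subspace is at most the sum of its $l$ largest eigenvalues.
\item[(c)] The eigenvalues of a sum of Hermitian operators are majorized by the sum of their sorted eigenvalues.
\end{itemize}
Call $(x_2,\ldots,x_d)$ the tail of $\bm{x}$. By (a), an admissible $\xi$ does not decrease when the tail is replaced by one that it majorizes. By concavity and homogeneity, $\xi$ is also superadditive.

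For each $E_m$, choose a unit eigenvector $\ket{\phi_m}$ of the largest eigenvalue. There is a projector $\Pi$ of rank $k$ whose range contains all of them. Put $\bm{s}=\sum_m\bm{\mu}_m$, so that $s_1=g$ and $\sum_is_i=d$. Applying (b) to $E_m$ on the orthogonal complement of $\ket{\phi_m}$ gives
\begin{equation}
 d-k=\sum_m\Tr E_m(I-\Pi)\le s_2+\cdots+s_{d-k+1}.
\label{eq:kyfan}
\end{equation}
The sum of the first $l$ entries of the tail of $\bm{s}$ is concave in $l$. For $\bm{s}_\kappa$, this sum is linear between $l=0$ and $d-k$, and between $l=d-k$ and $d-1$. The two sums agree at $l=0$ and $d-1$, and Eq.~(\ref{eq:kyfan}) compares them at $l=d-k$. Hence the tail of $\bm{s}$ majorizes that of $\bm{s}_\kappa$, and
\begin{equation}
 X(\bm{E})=\sum_m\xi(\bm{\mu}_m)\le\xi(\bm{s})\le\xi(\bm{s}_\kappa).
\end{equation}

For $X=f$, the first inequality is the triangle inequality for the $d$ vectors $(\lambda_{1i},\ldots,\lambda_{ni})$, as in Ref.~\cite{Banasz01}. Equality requires $\bm{\mu}_m=p_m\bm{s}$ with $\sum_mp_m=1$. Equality in the second requires $\bm{s}=\bm{s}_\kappa$, because the square root is strictly concave. Then $p_mI-E_m$ is nonnegative on the complement of $\ket{\phi_m}$, and the identity in Eq.~(\ref{eq:kyfan}) forces it to vanish on the range of $I-\Pi$. The remaining eigenvalues of $E_m$, on the range of $\Pi-P_m$, all equal $p_m(1-\kappa)$. Thus $E_m=p_m[I+\kappa(kP_m-\Pi)]$. For $\kappa>0$, completeness gives $\sum_mp_mP_m=\Pi/k$.

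\section{\label{sec:path}Properties of Improvement Path}
This appendix proves properties (i)--(iii). A dot denotes $d/dt$, and $\gamma=1+(k-1)\kappa$. The initial measurement is assumed to be spanning until Appendix~\ref{sec:arbitrary}.

Let $\mathcal{U}$ be the set of $n$-tuples of Hermitian operators whose largest eigenvalues are positive and nondegenerate, and for which $A$ has rank $k$. Since $k$ is the largest possible rank, $\mathcal{U}$ is open and the right-hand side of Eq.~(\ref{eq:flow}) is smooth on it. There is thus a unique solution in $\mathcal{U}$ on a maximal interval $[0,t_{\max})$. It satisfies $\sum_mE_m=I$, as noted in Sect.~\ref{sec:improvement}.

\subsection{Motion of eigenvalues}
Decompose
\begin{equation}
 A^+\ket{\phi_m}=a_m\ket{\phi_m}+\ket{y_m},\qquad \expv{\phi_m|y_m}=0,
\end{equation}
so that $q_m=\mu_{m1}a_m/k>0$. Equation~(\ref{eq:flow}) becomes
\begin{equation}
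 \dot E_m=-E_m+T_m+Y_m,
\label{eq:split}
\end{equation}
where
\begin{equation}
 T_m=q_m\left[I+\kappa(kP_m-\Pi)\right],\qquad
 Y_m=\frac{\kappa\mu_{m1}}{2}\bigl(\ket{y_m}\bra{\phi_m}+\ket{\phi_m}\bra{y_m}\bigr).
\end{equation}
The operator $T_m$ has eigenvalues $q_m\bm{s}_\kappa$, and the largest one belongs to $\ket{\phi_m}$. Let $S_m$ be the inverse of $\mu_{m1}I-E_m$ on the complement of $\ket{\phi_m}$. With the phase convention $\expv{\phi_m|\dot\phi_m}=0$, perturbation theory gives
\begin{equation}
 \dot\mu_{m1}=-\mu_{m1}+\gamma q_m,\qquad
 \ket{\dot\phi_m}=\frac{\kappa\mu_{m1}}{2}S_m\ket{y_m}.
\label{eq:top}
\end{equation}
In particular, $\dot g=\gamma-g$.

The term $Y_m$ only rotates $E_m$. Indeed, the anti-Hermitian operator $K_m=\ket{\dot\phi_m}\bra{\phi_m}-\ket{\phi_m}\bra{\dot\phi_m}$ satisfies $[K_m,E_m]=Y_m$ by Eq.~(\ref{eq:top}). Fix $t'$, and define unitaries by $\dot U_m=K_mU_m$ with $U_m(t')=I$. Then $U_m(t)\ket{\phi_m(t')}=\ket{\phi_m(t)}$, and Eq.~(\ref{eq:split}) integrates to
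\begin{equation}
 (U_m^\dagger E_mU_m)(t)=e^{-(t-t')}E_m(t')
  +\int_{t'}^te^{-(t-s)}\,(U_m^\dagger T_mU_m)(s)\,ds .
\label{eq:integral}
\end{equation}
Taking $t'=0$ shows that $E_m(t)\ge0$. The solution therefore consists of measurements.

Every operator on the right of Eq.~(\ref{eq:integral}) is positive and attains its largest eigenvalue on the same vector $\ket{\phi_m(t')}$. When such operators are added, their largest eigenvalues add, and their tails obey fact (c) of Appendix~\ref{sec:bound}. Hence $\xi$ of the eigenvalues is superadditive on them. Approximating the integral by Riemann sums, we obtain
\begin{equation}
 \xi(\bm{\mu}_m(t))\ge e^{-(t-t')}\xi(\bm{\mu}_m(t'))
  +\xi(\bm{s}_\kappa)\int_{t'}^te^{-(t-s)}q_m(s)\,ds .
\label{eq:each}
\end{equation}
Summing over $m$ and using $\sum_mq_m=1$ proves (i) for $t<t_{\max}$.

Equation~(\ref{eq:each}) also applies to $\xi=x_1-\max_{i\ge2}x_i$, for which $\xi(\bm{s}_\kappa)\ge\gamma-1\ge\kappa$. The gap $\delta_m=\mu_{m1}-\mu_{m2}$ thus satisfies
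\begin{equation}
 \delta_m(t)\ge e^{-t}\delta_m(0)+\kappa J_m(t),\qquad
 J_m(t)=\int_0^te^{-(t-s)}q_m(s)\,ds .
\label{eq:spectralgap}
\end{equation}

\subsection{Existence for all times}
It remains to prevent $A$ from losing rank. Let $z_1,\ldots,z_k$ be the nonzero eigenvalues of $kA/g$, and define
\begin{equation}
 L=\sum_{i=1}^k\ln z_i .
\end{equation}
Since $\sum_iz_i=k$, we have $L\le0$. The rank of $A$ is constant on $\mathcal{U}$, so $\dot L=\Tr A^+\dot A-k\dot g/g$. Using Eqs.~(\ref{eq:defA}) and (\ref{eq:top}) together with $\sum_m\mu_{m1}a_m=k$, we find
\begin{equation}
 \dot L=\frac{\gamma}{k}\Bigl(\sum_m\mu_{m1}a_m^2-\frac{k^2}{g}\Bigr)
  +\kappa\sum_m\mu_{m1}^2\bra{y_m}S_m\ket{y_m}.
\end{equation}
The parenthesis is nonnegative by the Cauchy--Schwarz inequality. Moreover, $\gamma/k\ge\kappa$, and $E_m\ge0$ implies $\mu_{m1}S_m\ge I-P_m$. Finally,
\begin{equation}
 \sum_m\mu_{m1}\left(a_m^2+\|y_m\|^2\right)=\Tr\left[(A^+)^2A\right]=\Tr A^+ .
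\end{equation}
These facts give two lower bounds,
\begin{equation}
 \dot L\ge\kappa\sum_m\mu_{m1}\|y_m\|^2\ge0,\qquad
 \dot L\ge\kappa\left(\Tr A^+-\frac{k^2}{g}\right).
\label{eq:Ldot}
\end{equation}

The product of the nonzero eigenvalues of $A$ is $(g/k)^ke^{L}\ge k^{-k}e^{L(0)}$. Since $A\le I$, each of them obeys the same lower bound. Together with Eq.~(\ref{eq:spectralgap}), this confines the solution to a compact subset of $\mathcal{U}$ on every bounded time interval. Therefore, $t_{\max}=\infty$.

We also need a bound that is independent of the initial measurement. By the inequality of arithmetic and geometric means, $\Tr A^+=(k/g)\sum_iz_i^{-1}\ge(k^2/g)e^{-L/k}$. Since $g\le k$ and $L\le0$, Eq.~(\ref{eq:Ldot}) yields
\begin{equation}
 \frac{d}{dt}e^{L/k}\ge\kappa\left(1-e^{L/k}\right).
\end{equation}
Thus $e^{L/k}\ge1-e^{-\kappa t}$, that is,
\begin{equation}
 0\le-L(t)\le k\ln\left(1+\frac{1}{e^{\kappa t}-1}\right).
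\label{eq:Lbound}
\end{equation}

\subsection{Size of modification}
By Eq.~(\ref{eq:split}), $\sum_m\|\dot E_m\|_1\le2d+v$, where
\begin{equation}
 v=\sum_m\|Y_m\|_1=\kappa\sum_m\mu_{m1}\|y_m\| .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{eq:Ldot}) give $v^2\le\kappa g\dot L\le\kappa k\dot L$. Equation~(\ref{eq:Lbound}) and $\kappa\le1$ give
\begin{equation}
 -\kappa L(s)\le k\kappa\ln\left(1+\frac{1}{\kappa s}\right)\le k\ln\left(1+\frac1s\right).
\end{equation}
Integrating by parts and using $L\le0$,
\begin{align}
 \int_0^t\sqrt s\,v^2\,ds
 &\le-\kappa k\int_0^t\frac{L(s)}{2\sqrt s}\,ds
 \le k^2\int_0^t\frac{\ln(1+1/s)}{2\sqrt s}\,ds\notag\\
 &=k^2\left[\sqrt t\,\ln(1+1/t)+2\arctan\sqrt t\,\right].
\end{align}
Since $\int_0^ts^{-1/2}ds=2\sqrt t$, another use of the Cauchy--Schwarz inequality gives
\begin{equation}
 \Bigl(\int_0^tv\,ds\Bigr)^2\le2k^2t\left[2+\ln(1+1/t)\right].
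\end{equation}
This proves (ii) for $t'=0$. Restarting the solution at $t'$ proves it in general.

\subsection{Convergence}
Let $t\ge1$ and $\eta=e^{-\kappa t/2}$. All implied constants below depend only on $d$ and $\kappa$. By Eq.~(\ref{eq:Lbound}),
\begin{equation}
 \sum_i(z_i-1-\ln z_i)=-L=O(\eta^2).
\end{equation}
Each summand is nonnegative, diverges at $0$ and $\infty$, and vanishes quadratically at $z_i=1$. Hence both $z_i$ and $z_i^{-1}$ are $1+O(\eta)$. Since $g=\gamma+O(e^{-t})$,
\begin{equation}
 A=\frac{\gamma}{k}\Pi+O(\eta),\qquad A^+=\frac{k}{\gamma}\Pi+O(\eta).
\label{eq:Aasym}
\end{equation}
It follows that $\|y_m\|=O(\eta)$ and $\gamma q_m=\mu_{m1}[1+O(\eta)]$. By Eq.~(\ref{eq:top}), $\sum_m|\dot\mu_{m1}|=O(\eta)$.

Next, we bound the motion of the eigenvectors. Because $A\le I$, we have $a_m\ge1$, and so $q_m(s)\ge\mu_{m1}(s)/k\ge e^{-s}\mu_{m1}(0)/k$. This gives $J_m(t)\ge te^{-t}\mu_{m1}(0)/k$. Then, by Eqs.~(\ref{eq:top}) and (\ref{eq:spectralgap}),
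\begin{equation}
 \mu_{m1}(t)=e^{-t}\mu_{m1}(0)+\gamma J_m(t)\le2kJ_m(t)\le\frac{2k}{\kappa}\,\delta_m(t).
\end{equation}
As $\|S_m\|=1/\delta_m$, Eq.~(\ref{eq:top}) implies $\|\dot\phi_m\|\le k\|y_m\|=O(\eta)$.

Integrating these derivatives from $t$ to $\infty$, we obtain limits $P_m^\infty$ and $p_m$ such that
\begin{equation}
 P_m=P_m^\infty+O(\eta),\quad
 \sum_m|\mu_{m1}-\gamma p_m|=O(\eta),\quad
 \sum_m|q_m-p_m|=O(\eta).
\end{equation}
By Eq.~(\ref{eq:Aasym}), $\Pi=\Pi^\infty+O(\eta)$ with $\Pi^\infty=k\sum_mp_mP^\infty_m$. Being a limit of projectors of rank $k$, $\Pi^\infty$ is such a projector. Thus $E_m^\infty=p_m[I+\kappa(kP_m^\infty-\Pi^\infty)]$ is a frame measurement of rank $k$, and
\begin{equation}
 \sum_m\left\|T_m+Y_m-E_m^\infty\right\|_1=O(\eta).
\end{equation}
Integrating Eq.~(\ref{eq:split}) from time $1$ and using $\kappa/2<1$ proves (iii) for $t\ge1$. For $t<1$, it suffices that the distance never exceeds $2d$.

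\subsection{\label{sec:arbitrary}Arbitrary initial measurement}
We first show that spanning measurements are dense. In the affine space $\sum_mE_m=I$ of Hermitian tuples, the measurements form a convex set with nonempty interior. The product of the discriminants of the $E_m$ is a nonzero polynomial on this space. Simple measurements with all $E_m>0$ are therefore dense.

Suppose that the $\ket{\phi_m}$ of such a measurement span a subspace of dimension $j<k$. There are a unit vector $\ket{\chi}$ orthogonal to it and numbers $c_m$, not all zero, with $\sum_mc_m\ket{\phi_m}=0$. For small real $\epsilon$, the modification
\begin{equation}
 E_m\to E_m+\epsilon\bigl(c_m^*\ket{\chi}\bra{\phi_m}+c_m\ket{\phi_m}\bra{\chi}\bigr)
\end{equation}
preserves completeness, strict positivity, and simplicity. The eigenvectors become $\ket{\phi_m(\epsilon)}=\ket{\phi_m}+\epsilon c_m^*S_m\ket{\chi}+O(\epsilon^2)$, so that
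\begin{equation}
 \lim_{\epsilon\to0}\frac1\epsilon\sum_mc_m\ket{\phi_m(\epsilon)}=\sum_m|c_m|^2S_m\ket{\chi}.
\end{equation}
This vector has a positive overlap with $\ket{\chi}$ and hence lies outside the original span. For small $\epsilon\neq0$, the new span thus has dimension at least $j+1$. Repeating the step yields an arbitrarily close spanning measurement.

Now let $\bm{E}$ be any measurement, and take spanning measurements converging to it. Their paths lie in the compact set of $n$-outcome measurements and are equicontinuous by (ii). By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on bounded intervals to a path starting at $\bm{E}$. The frame measurements of rank $k$ and strength $\kappa$ form a compact set, so the endpoints $\bm{E}^\infty$ converge along a further subsequence. Admissible measures are continuous, and the constants in (i)--(iii) do not depend on the initial measurement. All three properties therefore pass to the limit.

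\end{document}
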